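\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\V}{\mathbf{V}_N^+}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title{Eta Products, Reflections, and the Periods\\ of $M_N$-Polarized K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doran and Kostiuk determined the Picard-Fuchs equations and the integral monodromy of the universal families of $M_N$-polarized K3 surfaces for $N=2,\dots,9,11$, using computer calculations with elliptic fibrations and braids.
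We give a short proof that can be checked by hand.
The monodromy is read off from vertical rays in the upper half-plane.
The equations come from an identity for the discriminant $\Delta$, expanded to first order when $N\leq 9$ and to second order when $N=11$.
\end{abstract}

\tableofcontents

\section{Introduction}

K3 surfaces polarized by the lattice $M_N=H\oplus E_8\oplus E_8\oplus\gen{-2N}$ are parameterized by the modular curve $X_0(N)^+$, and their transcendental lattices form a variation of Hodge structure $\V$ of rank three.
In \cite[Proposition 7]{DK}, Doran and Kostiuk found its Picard-Fuchs equation and its global integral monodromy for $N\in\{2,\dots,9,11\}$.
They obtained the equations with the Griffiths-Dwork algorithm.
For the monodromy they chose an elliptic fibration on each family, extracted braids from plots of its singular fibres, and applied an algorithm of Dettweiler and Wewers.
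Golyshev \cite{Go04,Go07} had earlier studied the same variations through explicit Hauptmoduln and Eisenstein series.

Our purpose is to prove this result, the principal computation of \cite{DK}, with as little calculation as possible.
We take the same starting point as \cite{DK}, namely Dolgachev's description of the moduli space and the coordinate $\lambda$ on it.
Beyond this we use only the transformation laws of $\eta$ and of one theta series.
The parts of \cite{DK} on middle convolution and isomonodromy are separate from this result, and we do not treat them.

The sections are arranged as follows.
Section \ref{sec:setup} recalls the period map and fixes the coordinate and the loops.
In Section \ref{sec:rays}, we show that the vertical rays above a few explicit elliptic points map into the real axis or into a half-plane.
This matches loops with reflections, and no fundamental domain is needed.

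In Section \ref{sec:eta}, we compare the holomorphic period with the products $\Delta(N_1\tau)\Delta(N_2\tau)$, where $N_1N_2=N$.
For $N\leq9$ this reduces the accessory parameter problem to two linear equations.

Section \ref{sec:main} states and proves the theorem, whose tables are in the Appendix.
Finally, Section \ref{sec:earlier} compares the argument with earlier modular computations and records what we have borrowed from them.

\section{The Universal Families}\label{sec:setup}

\subsection{Periods and the Fricke Group}

Throughout, $N\in\{2,\dots,9,11\}$ and $q=e^{2\pi i\tau}$.
Let $\Gamma=\Gamma_0(N)^+\subset\mathrm{PSL}_2(\mathbf{R})$ be generated by $\Gamma_0(N)$ and $w\colon\tau\mapsto-1/N\tau$.
The coset $w\Gamma_0(N)$ consists of the matrices
\begin{equation}\label{coset}
\frac{1}{\sqrt N}\begin{pmatrix}Nk&-n\\ Nm&Nl\end{pmatrix},\qquad k,l,m,n\in\Z,\quad Nkl+mn=1.
\end{equation}
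The stabilizer of $i\infty$ in $\Gamma$ consists of the integer translations.

We write $\T=M_N^\perp$ as the lattice of row vectors $\Z^3$ with Gram matrix
$$Q=\begin{pmatrix}2N&0&0\\0&0&1\\0&1&0\end{pmatrix}.$$
Matrices act on the right, as in \cite{DK}.
The vector $\omega(\tau)=(\tau,1,-N\tau^2)$ parameterizes the conic of isotropic lines, and it identifies the upper half-plane $\h$ with a component of the period domain.
Let $O^*$ be the group of isometries of $\T$ that preserve this component and act trivially on $\T^\vee/\T\cong\Z/2N$.

\begin{theorem*}[{\cite[Theorem 7.1]{Dol}, \cite[\S2.3]{DHNT}}]
The group of automorphisms of $\h$ induced by $O^*$ is $\Gamma$, and the period map identifies the moduli space of $M_N$-polarized K3 surfaces with a dense open subset of $\Gamma\backslash\h$.
Away from the elliptic points, $\V$ is the quotient by $O^*$ of the constant local system $\T$ on $\h$, with Hodge line $\C\,\omega(\tau)$.
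\end{theorem*}

Only $\pm1$ act trivially on the conic, and $-1\notin O^*$ since $N\geq2$.
So for each $g\in\Gamma$ there is a unique $\rho(g)\in O^*$ with
$$\omega(g\tau)\rho(g)\in\C\,\omega(\tau).$$
A loop whose lift runs from $\tau_*$ to $g\tau_*$ has monodromy $\rho(g)$.
We need $\rho$ on two kinds of elements.
First, direct substitution gives
$$\rho(\tau\mapsto\tau+1)=A:=\begin{pmatrix}1&0&2N\\-1&1&-N\\0&0&1\end{pmatrix},\qquad \omega(\tau+1)A=\omega(\tau).$$
Second, consider the involutions in $w\Gamma_0(N)$, which are the matrices \eqref{coset} with $l=-k$.

\begin{definition}
Let $x=k/m$, where $m>0$ and $Nk^2+1=mn$.
Write $g_x$ for the corresponding involution, and set
$$\tau_x=x+\frac{i}{m\sqrt N},\qquad \delta_x=(k,m,-n),\qquad R_x\colon v\mapsto v+\gen{v,\delta_x}\delta_x.$$
We call $\tau_x$, the fixed point of $g_x$, a \emph{root point} with \emph{denominator} $m$.
\end{definition}

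The set of root points is $\Gamma$-invariant, since conjugation preserves $w\Gamma_0(N)$.
We have $\gen{\delta_x,\delta_x}=-2$, so $R_x$ is a reflection acting trivially on $\T^\vee/\T$.
The pairing $\gen{\omega(\tau),\delta_x}=-(Nm\tau^2-2Nk\tau+n)$ vanishes at $\tau_x$ and $\overline{\tau_x}$.
Hence $R_x$ induces the involution of the conic with these two fixed points, and
$$\rho(g_x)=R_x.$$

\subsection{The Coordinate and the Standard Loops}

The coordinate $\lambda$ on $X_0(N)^+\cong\mathbf{P}^1$ is specified in \cite[Table 4]{DK} by its orbifold points.
These are a cusp at $\lambda=\infty$, a point of order $a$ at $\lambda=0$ (a cusp if $a=\infty$), and points $\lambda_1,\dots,\lambda_r$ of order two.
When there are two cusps, $\lambda=\infty$ is understood to be the image of $i\infty$, as in \cite{Go04}.
Table \ref{tab:data} records $a$ and the polynomial
$$P(t)=\prod_{i=1}^r(1-\lambda_it)=\sum_{j=0}^rp_jt^j,\qquad t=1/\lambda.$$
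We call $0,\lambda_1,\dots,\lambda_r$ the \emph{special values}, and write $U\subset\C$ for their complement.

\begin{table}[ht]
\centering
\begin{tabular}{||c|c|l|c||}
\hline
$N$&$a$&$P(t)$&Listed fractions $x$\\
\hline\hline
$2$&$4$&$1-256t$&$0$\\
$3$&$6$&$1-108t$&$0$\\
$4$&$\infty$&$1-64t$&$0$\\
$5$&$2$&$1-44t-16t^2$&$-1/2,\ 0$\\
$6$&$\infty$&$1-34t+t^2$&$-2/5,\ 0$\\
$7$&$3$&$1-26t-27t^2$&$-1/2,\ 0$\\
$8$&$\infty$&$1-24t+16t^2$&$-1/3,\ 0$\\
$9$&$\infty$&$1-18t-27t^2$&$-1/2,\ 0$\\
$11$&$2$&$1-20t+56t^2-44t^3$&$-1/2,\ -1/3,\ 0,\ 1/3$\\
\hline
\end{tabular}
\caption{The coordinate $\lambda$, and the root points $\tau_x$ used below.}\label{tab:data}
\end{table}

Take a base point $\lambda=iY$ with $Y$ large.
The \emph{standard loop} about a special value follows a path to it, circles it counterclockwise, and returns.
The loop about $\infty$ is the circle $|\lambda|=Y$, run clockwise.
For $N\leq9$ the special values are real.
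We order them from left to right and take the paths in the closed upper half-plane.

For $N=11$ we order the special values as $0,\lambda_+,\lambda_{\mathbf R},\lambda_-$, where $\lambda_{\mathbf R}>0$ and $\pm\im\lambda_\pm>0$.
The paths to $0$ and $\lambda_{\mathbf R}$ follow the circle to $-Y$ and $Y$ respectively, and then the real axis.
The path to $\lambda_+$ stays in the upper half-plane.
The path to $\lambda_-$ follows the circle clockwise into the lower half-plane and stays there.
In all cases the product of the loops in order, ending with the one about $\infty$, is trivial.

\begin{remark}
The loops for $N=11$ are not spelled out in \cite{DK}.
The choice above reproduces the matrices given there.
\end{remark}

Finally, let $\Lambda=q^{-1}+O(q)$ be the normalized Hauptmodul of $\Gamma$.
It has the same pole as $\lambda$, so
$$\alpha\lambda=\Lambda+b$$
for some constants $\alpha\neq0$ and $b$.
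We will show that $\alpha=1$.

\section{Rays to the Elliptic Points}\label{sec:rays}

If $g\in\Gamma$ has lower row $(c,d)$, then $\im g\tau=\im\tau/|c\tau+d|^2$.

\begin{lemma}\label{lem:high}
For each $x$ listed in Table \ref{tab:data}, the point $\tau_x$ has maximal imaginary part in its $\Gamma$-orbit.
In particular, listed points with different denominators are inequivalent.
\end{lemma}

\begin{proof}
The orbit consists of root points, so we must show that $\tau_x$ has the least denominator $m$ in its orbit.
This is clear for $x=0$, so let $x\neq0$.

The root points with denominator $1$ are the translates of $\tau_0$.
The denominator of $g\tau_0$ is $|c\tau_0+d|^2=c^2/N+d^2$, which has the form $u^2+Nv^2$ with $u,v\in\Z$.
Our $m$ is a non-square smaller than $N$, so $\tau_x$ is not equivalent to $\tau_0$.

Denominators are prime to $N$, and $m$ is the least integer greater than $1$ with this property, except when $N=11$ and $m=3$.
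In that case a root $(k,2,-n)$ has $n=(11k^2+1)/2$ even, so it pairs evenly with all of $\T$.
The roots $\delta_{\pm1/3}$ do not.
Hence $\tau_{\pm1/3}$ is not equivalent to a point with denominator $2$.
\end{proof}

Let $\ell_x$ be the open vertical ray from $\tau_x$ to $i\infty$.

\begin{lemma}\label{lem:ray}
For each listed $x$, the ray $\ell_x$ contains no elliptic point.
Its image under $\Lambda$
\begin{itemize}
\item is the interval $(\Lambda(\tau_x),+\infty)$ if $x=0$, and $(-\infty,\Lambda(\tau_x))$ if $x=-\frac12$;
\item lies in the upper half-plane if $-\frac12<x<0$, and in the lower one if $x=\frac13$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:high}, $|c\tau_x+d|\geq1$ for all $g\in\Gamma$.
So $|c\tau+d|>1$ on $\ell_x$ whenever $c\neq0$.
Thus only translations carry a point of $\ell_x$ to a point of the same height.
In particular, no point of $\ell_x$ is elliptic.

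The map $\tau\mapsto-\bar\tau$ normalizes $\Gamma$, so $\Lambda(-\bar\tau)=\overline{\Lambda(\tau)}$ by uniqueness of $\Lambda$.
Hence $\Lambda(\tau)$ is real exactly when $\tau$ is equivalent to $-\bar\tau$.
On $\ell_x$, this happens exactly when $2x\in\Z$.
If $2x\in\Z$, then $\Lambda$ is real and has no critical point on $\ell_x$, so it is monotone there.
Otherwise $\im\Lambda$ never vanishes on $\ell_x$.
The signs follow from $\Lambda\sim q^{-1}$, whose argument is $-2\pi x$.
\end{proof}

\begin{corollary}\label{cor:ell}
For $N=2,3,5,7$, the points of $\h$ over $\lambda=0$ are elliptic points of $\Gamma_0(N)$.
\end{corollary}

\begin{proof}
For $N\neq5$, a stabilizer of order $a>2$ meets the index two subgroup $\Gamma_0(N)$ non-trivially.

Let $N=5$.
Since $\lambda$ is an affine function of $\Lambda$, it maps $\ell_0$ and $\ell_{-1/2}$ onto opposite ends of one line.
These half-lines contain no special value and end at two distinct special values.
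So the line is the real axis, and the endpoints are the outer values $22\pm10\sqrt5$.
Every point over these two values is therefore a root point.
The elliptic point $(2+i)/5$ of $\Gamma_0(5)$ is not a root point, because its stabilizer in $\Gamma$ has order two and lies in $\Gamma_0(5)$.
Hence it lies over $0$.
\end{proof}

\section{Eta Products and Accessory Parameters}\label{sec:eta}

\subsection{The Holomorphic Period}

Write $\dot t=q\,dt/dq$, and define
$$\phi=\frac{\dot t}{t\sqrt{P(t)}}=1+\phi_1q+\cdots.$$
Over each $\lambda_i$, the function $\dot t$ has a simple zero and $P(t)$ a double zero.
Over $\lambda=0$, if $a<\infty$, the function $t$ has a pole of order $a$, so $\phi$ has a zero of order $ar/2-1$, a positive integer.
Thus $\phi$ is holomorphic on $\h$ and vanishes only over $\lambda=0$.
Its square has weight $4$ for $\Gamma$ and is meromorphic at the cusps.
Since $t=\alpha q(1-bq+\cdots)$, the definition gives
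\begin{equation}\label{scale}
-\alpha p_1=2(\phi_1+b).
\end{equation}

\begin{lemma}\label{lem:delta}
Let $\Delta=\eta^{24}=q-24q^2+\cdots$.
For every factorization $N=N_1N_2$,
$$\Delta(N_1\tau)\Delta(N_2\tau)=\phi^{12}\,(t/\alpha)^{N_1+N_2}.$$
\end{lemma}

\begin{proof}
The left side has weight $24$ for $\Gamma$, since $w$ exchanges its two factors, and it has no zeros on $\h$.
Its quotient by $\phi^{12}$ is therefore a rational function of $t$ with no zeros or poles on $\C^\times$.
Such a function is a monomial, and the leading term in $q$ determines it.
\end{proof}

\begin{proposition}\label{prop:alpha}
We have $\alpha=1$, and $\phi_1$ and $b$ are as follows.
$$\begin{array}{c|ccccccccc}
N&2&3&4&5&6&7&8&9&11\\ \hline
\phi_1&24&12&8&6&5&4&4&3&4\\
b&104&42&24&16&12&9&8&6&6
\end{array}$$
For $N=11$, moreover, $\sqrt\phi=1+2t+12t^2+\cdots$.
\end{proposition}

\begin{proof}
To first order, Lemma \ref{lem:delta} with $N_1=1$ reads
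\begin{equation}\label{first}
12\phi_1=(N+1)b-24.
\end{equation}
For $N\leq9$ we need only one more linear relation.
It will give the tabulated $\phi_1$ and $b$.
These satisfy $2(\phi_1+b)=-p_1$, so $\alpha=1$ by \eqref{scale}.

\smallskip
\emph{The cases $N=4,6,8,9$.}
Lemma \ref{lem:delta} with $N_1,N_2>1$ gives $12\phi_1=(N_1+N_2)b$.

\smallskip
\emph{The cases $N=2,3,5,7$.}
The function $\Delta(N\tau)/\Delta(\tau)$ is invariant under $\Gamma_0(N)$, and $w$ inverts it up to a constant.
So
$$E=\frac1{N-1}\,q\frac{d}{dq}\log\frac{\Delta(N\tau)}{\Delta(\tau)}=1+\frac{24}{N-1}\,q+\cdots$$
is a holomorphic form of weight $2$ for $\Gamma_0(N)$, and $E^2/\phi^2$ is a polynomial in $t$.
A form of weight $2$ vanishes at elliptic points.
By Corollary \ref{cor:ell}, the pole of $E^2/\phi^2$ at a point over $\lambda=0$ therefore has order at most $ar-4$.
This is less than the order $a$ of the pole of $t$, so the polynomial is constant.
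Hence $\phi=E$ and $\phi_1=24/(N-1)$.

\smallskip
\emph{The case $N=11$.}
Put
$$G=\eta(\tau)^2\eta(11\tau)^2=q-2q^2-q^3+\cdots,\qquad \Theta=\sum_{u,v\in\Z}q^{u^2+uv+3v^2}=1+2q+O(q^3).$$
It is classical that $G$ and $\Theta^2$ have weight $2$ for $\Gamma_0(11)$, and that both are multiplied by $-11\tau^2$ under $w$ (for theta series, see \cite[Chapter 10]{Iw}).
Lemma \ref{lem:delta} gives $\phi t=\alpha G$, that is, $dt/\sqrt P=\alpha G\,dq/q$.
Integrating,
$$t+5t^2+\tfrac{122}{3}t^3+\cdots=\alpha\left(q-q^2-\tfrac13q^3+\cdots\right).$$
Taking reciprocals gives $\lambda-5-\frac{47}3t+\cdots=\alpha^{-1}(q^{-1}+1+\frac43q+\cdots)$, so
$$\alpha\lambda=q^{-1}+(1+5\alpha)+\tfrac13(4+47\alpha^2)\,q+\cdots.$$

On the other hand, $\Theta^2/G=q^{-1}+6+17q+\cdots$ is $\Gamma$-invariant and holomorphic on $\h$, and $\Gamma$ has only one cusp.
So $\Theta^2/G=\alpha(\lambda-\mu)$ for some $\mu$.
Its zeros have even order, so $\mu$ is a special value.
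Comparing coefficients gives $\alpha^2=1$ and $\alpha(5-\mu)=5$.
Since $10$ is not a special value, $\alpha=1$ and $\mu=0$.
Thus $b=6$ and $\phi=G\lambda=\Theta^2$.
Substituting $q=t+6t^2+\cdots$ into $\Theta$ gives the last claim.
\end{proof}

\subsection{The Differential Equation}

Let $\vartheta=t\,d/dt$ and $D=\sqrt P\,\vartheta=\phi^{-1}q\,d/dq$.
As an operator in $t$, $D$ is defined up to sign, and $D^2=P\vartheta^2+\frac12(\vartheta P)\vartheta$.

\begin{proposition}\label{prop:ode}
The functions $\phi$, $\phi\tau$, $\phi\tau^2$ satisfy
\begin{equation}\label{ode}
P\vartheta^3f+\tfrac32(\vartheta P)\vartheta^2f+\left(\tfrac12\vartheta^2P-2S\right)\vartheta f-(\vartheta S)f=0,
\end{equation}
where $S=s_1t+\cdots+s_rt^r$ is the polynomial with
$$s_1=\phi_1,\qquad s_r=\frac{p_r}{8}\left(\frac4{a^2}-r^2\right),\qquad\text{and $s_2=-32$ if $N=11$.}$$
\end{proposition}

\begin{proof}
Since $\phi\,D\tau=1/2\pi i$, the functions $\sqrt\phi$ and $\tau\sqrt\phi$ have constant Wronskian with respect to $D$.
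So they solve a common equation $2D^2y=Sy$.
Products of two solutions then satisfy $D^3f=2S\,Df+(DS)f$, which is \eqref{ode} multiplied by $\sqrt P$.
It remains to find $S$.

If $z$ is any M\"obius transform of $\tau$, then $y=(Dz)^{-1/2}$ is a linear combination of $\sqrt\phi$ and $\tau\sqrt\phi$.
So $S=2D^2y/y$ for every such $z$, and in particular $S$ is a single-valued function of $t$.
It is holomorphic for $t\in\C^\times$, because $\phi$ is holomorphic and non-zero over those points.
At $t=0$, the solution $y=\sqrt\phi=1+\frac12\phi_1t+\cdots$ gives $S=\phi_1t+\cdots$.

Near $t=\infty$ we may choose $z=\lambda^{1/a}u(\lambda)$ with $u(0)\neq0$, or $z=\log\lambda+u(\lambda)$ if $a=\infty$, where $u$ is holomorphic.
Then $y$ is $t^e$ times a unit, with $e=\frac1{2a}-\frac r4$.
Hence $S\sim2p_r\,e(e+\frac r2)\,t^r$.
So $S$ is a polynomial with the stated $s_r$.

For $N=11$, take $y=1+2t+12t^2+\cdots$.
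Then $D^2y=2t-12t^2+\cdots$, so $S=4t-32t^2+\cdots$.
\end{proof}

\section{The Variation of Hodge Structure}\label{sec:main}

\begin{theorem}[{\cite[Proposition 7]{DK}}]\label{thm:main}
Let $N\in\{2,3,4,5,6,7,8,9,11\}$.
\begin{enumerate}
\item There is an integral basis of $\V$, with Gram matrix $Q$, in which the monodromy along the standard loops is given by Table \ref{tab:mon}.
\item Up to a scalar, the Hodge line of $\V$ has a unique generator over $U$ whose Picard-Fuchs equation is Fuchsian with exponents $0,0,0$ at $\infty$ and $0,\frac12,1$ at each $\lambda_i$.
This equation is given by Table \ref{tab:pf}.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Monodromy.}
By Proposition \ref{prop:alpha}, $\lambda=\Lambda+b$ with $b$ real, so Lemma \ref{lem:ray} holds for $\lambda$.
It shows that $\lambda(\tau_0)$ is the largest real special value and that $\lambda(\tau_{-1/2})$, when listed, is the smallest.
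Lemma \ref{lem:high} identifies the other listed points.
For $N=6,8$, the second point is elliptic and inequivalent to $\tau_0$, so it lies over the other $\lambda_i$.
For $N=11$, the points $\tau_{\mp1/3}$ lie over neither real special value, so they lie over $\lambda_\pm$ by Lemma \ref{lem:ray}.
In every case $\lambda(\tau_x)$ has order two, so $g_x$ generates the stabilizer of $\tau_x$.

Lift the base point to $\tau_*$, with large imaginary part and real part near $-\frac14$.
The loop about $\infty$ lifts to a path ending at $\tau_*+1$, so its monodromy is $A$.
Join $\tau_*$ to $\tau_x$ by a horizontal segment followed by a piece of $\ell_x$.
The image of the segment is close to an arc of the circle $|\lambda|=Y$.
By Lemma \ref{lem:ray}, the whole image is therefore homotopic to the standard path to $\lambda(\tau_x)$.
So the standard loop about $\lambda(\tau_x)$ has monodromy $R_x$.
We obtain the following tuples, where $*$ is the monodromy at $0$, determined by the product being $1$:
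$$\begin{array}{ll}
N=2,3,4:&(*,\ R_0,\ A),\\
N=5,7,9:&(R_{-1/2},\ *,\ R_0,\ A),\\
N=6:&(*,\ R_{-2/5},\ R_0,\ A),\\
N=8:&(*,\ R_{-1/3},\ R_0,\ A),\\
N=11:&(R_{-1/2},\ R_{-1/3},\ R_0,\ R_{1/3},\ A).
\end{array}$$
For $N=5,8,9,11$, these are the tuples in Table \ref{tab:mon}.
For the other levels the table uses a different basis, and its entries are the conjugates $B^{-1}MB$ of ours by the isometry
$$B=\sm{-1&0&0\\0&0&1\\0&1&0}\ \ (N=2,3,4),\qquad
B=\sm{5&12&-12\\1&3&-2\\-1&-2&3}\ \ (N=6),\qquad
B=\sm{-1&0&0\\0&1&0\\0&0&1}\ \ (N=7).$$

\smallskip
\emph{The Picard-Fuchs equation.}
Put $\Omega=\phi\,\omega(\tau)$.
We first check that it descends to $U$.
We have
$$\gen{D\Omega,D\Omega}=\phi^2\gen{D\omega,D\omega}=2N/(2\pi i)^2.$$
This condition determines a section of the Hodge line up to sign, and it is unchanged by $D\mapsto-D$.
Hence $\Omega(g\tau)\rho(g)=\pm\Omega(\tau)$ for each $g\in\Gamma$.
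The sign is $+$ for $\tau\mapsto\tau+1$, since $\phi$ is periodic.
It is also $+$ for $g_x$ when $\lambda(\tau_x)=\lambda_i$, since $\Omega(\tau_x)$ is non-zero and fixed by $R_x$.
The loops about $\infty$ and the $\lambda_i$ generate $\pi_1(U)$, so $\Omega$ is a generator of the Hodge line over $U$.

The periods of $\Omega$ span the same space as $\phi,\phi\tau,\phi\tau^2$, so its Picard-Fuchs equation is \eqref{ode}.
At $t=0$ the indicial operator is $\vartheta^3$.
At a point over $\lambda_i$, solutions vanish to orders $0,1,2$, while $\lambda-\lambda_i$ vanishes to order $2$.
So the exponents are as required.
Any other generator with a Fuchsian equation is $\Omega$ times a rational function with no zeros or poles on $U$.
The prescribed exponents exclude zeros and poles at $\infty$ and the $\lambda_i$ as well, so this function is constant.

Finally, put $\vartheta=-\lambda\,d/d\lambda$ in \eqref{ode} and multiply by $-\lambda^r$.
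The result is
\begin{equation}\label{pf}
\lambda^3C_3f'''+\lambda^2C_2f''+\lambda C_1f'+C_0f=0,
\end{equation}
where, with $s_0=0$ and sums over $0\leq j\leq r$,
\begin{align*}
C_3&=\sum p_j\lambda^{r-j},& C_2&=\sum\left(3-\tfrac32j\right)p_j\lambda^{r-j},\\
C_1&=\sum\left(\tfrac12(j-1)(j-2)p_j-2s_j\right)\lambda^{r-j},& C_0&=\sum js_j\lambda^{r-j}.
\end{align*}
Propositions \ref{prop:alpha} and \ref{prop:ode} supply every $s_j$.
Besides $s_1=\phi_1$, they give $s_2=6,-\frac12,12,-8,\frac{27}2$ for $N=5,\dots,9$, and $(s_2,s_3)=(-32,44)$ for $N=11$.
These values yield Table \ref{tab:pf}.
\end{proof}

\begin{remark}
In \cite{DK} the basis is said to consist of parabolic cocycles, because $\V$ is realized there inside the parabolic cohomology of an elliptic fibration.
Under that embedding, the same is true of every integral basis of $\V$.
\end{remark}

\begin{example}
The case $N=5$ is worked out in \cite{DK} with three braids on five strands, acting on a lattice of rank four.
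Here $\phi_1=24/4=6$ and $s_2=-2(1-4)=6$, so the equation is
$$\lambda^3(\lambda^2-44\lambda-16)f'''+\lambda^3(3\lambda-66)f''+\lambda(\lambda^2-12\lambda-12)f'+(6\lambda+12)f=0.$$
The rays above $\tau_{-1/2}$ and $\tau_0$ cover $(-\infty,22-10\sqrt5)$ and $(22+10\sqrt5,\infty)$.
The monodromies at the two endpoints are the reflections in $(-1,2,-3)$ and $(0,1,-1)$, and the monodromy at $\infty$ is $A$.
\end{example}

\section{The Modular Computations Revisited}\label{sec:earlier}

The closest earlier work is Golyshev's.
In \cite[\S3]{Go04} and \cite{Go07} he obtains the differential equations by exhibiting, level by level, a Hauptmodul from \cite{CN} and a form of weight two.
The identity of Lemma \ref{lem:delta} with $N_1=1$ appears in his tables, as does the series $E$.
For composite $N$, the quotient of two instances of the lemma is a classical eta quotient for the Hauptmodul \cite{CN}.
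What we add is to prove the identity first, from the divisors alone, and to use it to solve for the unknown coefficients.
For $N\leq9$, no formula for the Hauptmodul is then needed and nothing is expanded beyond first order.

The passage from a second order equation to its symmetric square is classical; see \cite{Dor} for these families.
The shape of \eqref{ode} and the use of $\Theta$ at level $11$ are known from the theory of Ap\'ery-like sequences; see \cite{Coo}.

The correspondence between roots and fixed points of involutions in $w\Gamma_0(N)$ is in \cite[\S7]{Dol}.
Explicit monodromy for $N=6$ goes back to \cite{PS}.
Golyshev \cite{Go08} lists reflection vectors for $N=11$ and for cyclic covers at $N=2,3,5$, and fundamental domains for some of these groups are used in \cite{HT,NV}.
The inequality $|c\tau+d|>1$ comes from Ford's construction of a fundamental domain \cite{Ford}.
Our observation is that it need only be checked at the root points, where it is a statement about denominators.
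This ties each reflection to a specified loop in the $\lambda$-plane, for all nine levels at once.

\section*{Appendix}

Table \ref{tab:pf} gives the coefficients of \eqref{pf}.
After division by $\lambda^3C_3$, these are the equations of \cite[Table 7]{DK}.
Table \ref{tab:mon} is \cite[Table 8]{DK}, written with the abbreviations $A$ and $R_0=\sm{1&0&0\\0&0&1\\0&1&0}$.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{||c|l|l|l|l||}
\hline
$N$&$C_3$&$C_2$&$C_1$&$C_0$\\
\hline\hline
$2$&$\lambda-256$&$3\lambda-384$&$\lambda-48$&$24$\\
$3$&$\lambda-108$&$3\lambda-162$&$\lambda-24$&$12$\\
$4$&$\lambda-64$&$3\lambda-96$&$\lambda-16$&$8$\\
$5$&$\lambda^2-44\lambda-16$&$3\lambda^2-66\lambda$&$\lambda^2-12\lambda-12$&$6\lambda+12$\\
$6$&$\lambda^2-34\lambda+1$&$3\lambda^2-51\lambda$&$\lambda^2-10\lambda+1$&$5\lambda-1$\\
$7$&$\lambda^2-26\lambda-27$&$3\lambda^2-39\lambda$&$\lambda^2-8\lambda-24$&$4\lambda+24$\\
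$8$&$\lambda^2-24\lambda+16$&$3\lambda^2-36\lambda$&$\lambda^2-8\lambda+16$&$4\lambda-16$\\
$9$&$\lambda^2-18\lambda-27$&$3\lambda^2-27\lambda$&$\lambda^2-6\lambda-27$&$3\lambda+27$\\
$11$&$\lambda^3-20\lambda^2+56\lambda-44$&$3\lambda^3-30\lambda^2+66$&$\lambda^3-8\lambda^2+64\lambda-132$&$4\lambda^2-64\lambda+132$\\
\hline
\end{tabular}
\caption{The Picard-Fuchs equations.}\label{tab:pf}
\end{table}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{2}
\begin{tabular}{||c|l||}
\hline
$N$&Monodromy along the standard loops\\
\hline\hline
$2,3,4$&$\sm{1&0&2N\\0&0&1\\-1&1&-N},\ R_0,\ \sm{1&-2N&0\\0&1&0\\1&-N&1}$\\
\hline
$5$&$\sm{11&-20&30\\3&-5&9\\-2&4&-5},\ \sm{-9&20&-20\\-2&4&-5\\2&-5&4},\ R_0,\ A$\\
\hline
$6$&$A,\ R_0,\ \sm{49&120&-120\\-10&-24&25\\10&25&-24},\ \sm{-71&-120&252\\15&25&-54\\-14&-24&49}$\\
\hline
$7$&$\sm{15&28&-56\\-4&-7&16\\2&4&-7},\ \sm{-13&-42&28\\3&9&-7\\-2&-7&4},\ R_0,\ A^{-1}$\\
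\hline
$8$&$\sm{-31&80&-96\\-10&25&-32\\3&-8&9},\ \sm{17&-48&48\\3&-8&9\\-3&9&-8},\ R_0,\ A$\\
\hline
$9$&$\sm{19&-36&90\\5&-9&25\\-2&4&-9},\ \sm{-17&72&-36\\-4&16&-9\\2&-9&4},\ R_0,\ A$\\
\hline
$11$&$\sm{23&-44&132\\6&-11&36\\-2&4&-11},\ \sm{23&-66&88\\4&-11&16\\-3&9&-11},\ R_0,\ \sm{23&66&-88\\-4&-11&16\\3&9&-11},\ A$\\
\hline
\end{tabular}
\caption{The integral monodromy representations.}\label{tab:mon}
\end{table}

\end{document}
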